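# Every 6-connected claw-free graph with complete closure is pancyclic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A claw-free graph whose Ryjáček closure is complete is hamiltonian, but Ryjáček, Skupień and Vrána showed that it can miss a cycle length even if it is 5-connected. We prove that every 6-connected claw-free graph with complete closure is pancyclic, and that minimum degree at least 8 gives the same conclusion. Both bounds are best possible.

We also determine the fixed cycle lengths that occur in all large claw-free graphs with complete closure: they are exactly $3,4,5,6,7$. The proofs reach the closure through a sequence of line graphs of multigraphs, each obtained by completing at a whole set of vertices.

## 1. Terminology and notation

Graphs are finite and simple, and multigraphs may have parallel edges. Undefined terms are as in [1]. We write $N_G(x)$ and $N_G[x]$ for the open and the closed neighborhood of $x$, and $\langle X\rangle$ for the subgraph of $G$ induced by $X$. The minimum degree and the clique number are $\delta(G)$ and $\omega(G)$. A *clique* is a set of pairwise adjacent vertices.

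A vertex $x$ is *simplicial* if $N_G(x)$ is a clique, and *locally connected* if $\langle N_G(x)\rangle$ is connected. A graph is *claw-free* if it has no induced $K_{1,3}$. If a nonisolated vertex $x$ of a claw-free graph is not locally connected, then $N_G(x)$ consists of two cliques with no edge between them. Thus $x$ lies in exactly two maximal cliques, which we call the *sides* of $x$.

The *length* of a path is its number of edges, and its *internal* vertices are those other than its ends. On an oriented cycle, $v^-$ and $v^+$ are the predecessor and the successor of $v$. A graph $G$ is *pancyclic* if it contains a cycle $C_\ell$ of every length $\ell$ with $3\le\ell\le|V(G)|$.

Finally, $[p,q]$ is the set of integers from $p$ to $q$. For sets of integers we put $A+A'=\{a+a' : a\in A,\ a'\in A'\}$ and $c+A=\{c\}+A$.

## 2. Introduction

The closure $\mathrm{cl}(G)$ of a claw-free graph $G$, introduced in [10] and recalled in Section 3, is hamiltonian if and only if $G$ is. It says much less about shorter cycles, even when it is a complete graph. Theorem A collects the earlier results closest to our subject.

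**Theorem A [2, 4, 11].**

(i) [4] *Every connected claw-free graph on at least three vertices in which all vertices are locally connected is pancyclic.*

(ii) [2] *For every $k$ there is a $k$-connected claw-free graph that is not pancyclic but has a pancyclic closure.*

(iii) [11] *Every claw-free graph on $n\ge4$ vertices with complete closure contains $C_{n-1}$.*

The graphs in (i) have complete closure. Ryjáček, Saito and Schelp [11] conjectured, among other things, that for each fixed $c$ all sufficiently large claw-free graphs with complete closure contain $C_3,\dots,C_c$. This turned out to be false.

**Theorem B [12].** *For each $\kappa\in\{2,3,4,5\}$ and each sufficiently large $\ell$, there are infinitely many claw-free graphs of connectivity $\kappa$ that have complete closure and contain no $C_\ell$.*

Theorem B leaves two questions open. Does connectivity 6 force a claw-free graph with complete closure to be pancyclic? And for which $c$ is the conjecture true? As far as we recall, a positive answer to the first question is conjectured in [12]. We answer both questions.

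**Theorem 1.** *Let $G$ be a claw-free graph that is 6-connected or has minimum degree at least 8. Then $G$ contains $C_\ell$ for every $\ell$ with $3\le\ell\le\omega(\mathrm{cl}(G))$. In particular, if $\mathrm{cl}(G)$ is complete, then $G$ is pancyclic.*

By Theorem B, the number 6 cannot be lowered, and Section 6.2 shows that 8 cannot be lowered either. By Theorem A(ii), "complete" cannot be weakened to "pancyclic". For comparison, the degree conditions that give all cycle lengths up to the circumference in general claw-free graphs are of order $\sqrt{|V(G)|}$; see [5].

**Theorem 2.**

(i) *Every claw-free graph on at least 25 vertices with complete closure contains $C_3,C_4,C_5,C_6$ and $C_7$.*

(ii) *For every $\ell\ge8$ there are infinitely many claw-free graphs with complete closure and with no $C_\ell$.*

We use completion at a set of vertices, as do Kabela, Ryjáček, Skyvová and Vrána [8]. They needed a closure that does not create a certain forbidden subgraph. They obtained it by completing at whole sets of vertices, stopping at a line graph of a multigraph, and analyzing a completion that would create the forbidden subgraph. Each stage of our construction can also be described as a completion at a set that yields a line graph of a multigraph. The main ingredient of the proof is a density estimate for the lengths of paths that cross a completed part of the graph.

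Section 3 contains the tools, Section 4 the stepwise closure, and Section 5 the estimates for paths. Theorems 1 and 2 are proved in Section 6.

## 3. Preliminaries

### 3.1 Closure operations

The *local completion* $G^*_x$ arises from $G$ by making $N_G(x)$ a clique. A vertex is *eligible* if it is locally connected and not simplicial. The closure $\mathrm{cl}(G)$ of a claw-free graph $G$ is obtained by completing at eligible vertices until none remains.

**Theorem C [10].** *If $G$ is claw-free, then $\mathrm{cl}(G)$ is uniquely determined and claw-free, and it is hamiltonian if and only if $G$ is.*

As in [8], $G^*_S$ denotes the result of completing successively at all vertices of a set $S$. By induction on $|S|$, two vertices are adjacent in $G^*_S$ exactly when they are joined in $G$ by a path with all internal vertices in $S$.

**Lemma 3.** *Let $F$ be claw-free. In $\mathrm{cl}(F)$, the union of two cliques with at least two common vertices is a clique. So is the union of three cliques that pairwise meet in three distinct vertices.*

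**Proof.** Every neighborhood in $\mathrm{cl}(F)$ is one clique, or two cliques with no edge between them. Hence every edge lies in a unique maximal clique, which gives the first statement. In the second, the three vertices form a triangle that has two vertices in each of the three cliques. ∎

### 3.2 Extending cycles

The next lemma is the local form of an argument of Oberly and Sumner [9], Clark [4] and Hendry [7]. We prove it because we need this exact form.

**Lemma D.** *Let $C$ be a cycle in a claw-free graph, and let $x\in V(C)$ be a locally connected vertex with a neighbor outside $C$. Then some cycle consists of the vertices of $C$ and exactly one more vertex.*

**Proof.** Suppose not. If $v\in V(C)$ has a neighbor $y\notin V(C)$, then $y$ is adjacent to neither $v^-$ nor $v^+$, and hence $v^-v^+$ is an edge. To *take out* $v$ means to replace $v^-vv^+$ by this edge.

Choose a shortest path $Q$ in the neighborhood of $x$ from a vertex outside $C$ to $\{x^-,x^+\}$. By symmetry it ends at $x^+$. It has at least three vertices, and at most four because it is induced and $x$ is not the center of a claw. So $Q=yux^+$ or $Q=yuzx^+$, where $y\notin V(C)$ and $u,z\in V(C)\setminus\{x,x^-,x^+\}$. Both $x$ and $u$ can be taken out.

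If $x$ is adjacent to some $u'\in\{u^-,u^+\}$, take out $x$ and replace $uu'$ by $uyxu'$. This is a contradiction, so $x$ is adjacent to neither $u^-$ nor $u^+$.

If $Q=yux^+$, take out $u$ and replace $xx^+$ by $xyux^+$. Otherwise no two of $x,u,z$ are consecutive on $C$. If $z^-z^+$ is an edge, take out $u$ and $z$, and replace $xx^+$ by $xyuzx^+$. If it is not, then $u$ is adjacent to some $z'\in\{z^-,z^+\}$, since $z$ is not the center of a claw. Then take out $x$ and $u$, and replace $zz'$ by $zxyuz'$. Each case gives a cycle on $V(C)\cup\{y\}$, a contradiction. ∎

### 3.3 Dense sets of integers

Let $m\ge0$ be an integer. A set $A\subseteq[0,m]$ is *$m$-dense* if $0\in A$ and $|A\cap[1,t]|\ge t/2$ for all $t\in[1,m]$. This is a finite version of Schnirelmann density at least $1/2$, and part (ii) below is Schnirelmann's classical pigeonhole argument. Note that $[0,r]$ is $m$-dense whenever $m/2\le r\le m$.

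**Lemma 4.** *Let $A$ be $m$-dense and let $A'$ be $m'$-dense.*

(i) *If $\max A\le c\le m$, then $A\cup(c+(A'\setminus\{0\}))$ is $(m+m')$-dense. In particular, $A+A'$ is $(m+m')$-dense.*

(ii) *$[0,\min\{m,m'\}]\subseteq A+A'$.*

(iii) *If $0\le t\le\max A$, then $A\cap[t,2t]\neq\emptyset$.*

**Proof.** (i) For $t\le m$, use $A$ alone. For $t>m$, the sets $A\setminus\{0\}$ and $c+(A'\cap[1,t-m])$ are disjoint subsets of $[1,t]$ with at least $m/2$ and $(t-m)/2$ elements. For the last statement take $c=\max A$.

(ii) Let $0\le t\le\min\{m,m'\}$. The sets $A\cap[0,t]$ and $\{t-a' : a'\in A'\cap[0,t]\}$ are subsets of $[0,t]$ with at least $t/2+1$ elements each, so they meet.

(iii) This is clear if $t=0$ or $\max A\le2t$. Otherwise $2t<m$, so $A$ has at least $t$ elements in $[1,2t]$, and at most $t-1$ of them are smaller than $t$. ∎

## 4. A stepwise closure

In Sections 4 and 5, $G$ is a claw-free graph without isolated vertices, and $M$ is the set of its locally connected vertices.

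We first define the *cells* of $G$, which are subgraphs of two kinds.

- For the vertex set $X$ of a component of $\langle M\rangle$, the union of the graphs $\langle N_G[x]\rangle$ with $x\in X$ is a cell, called the *cell of $X$*.
- Every maximal clique disjoint from $M$ induces a cell.

**Lemma 5.** *Every clique of $G$ induces a subgraph of a cell, and every edge lies in exactly one cell. A vertex of $M$ lies in exactly one cell. Any other vertex lies only in the one or two cells that contain its sides.*

**Proof.** A maximal clique either is contained in $N_G[x]$ for some $x\in M$ or induces a cell. If $u\in M$, then every $x\in M$ with $u\in N_G[x]$ is in the component of $u$, so only one cell contains $u$.

Now let $uv$ be an edge with $u,v\notin M$. It lies in a unique maximal clique $K$, a side of $u$, and $K$ contains all common neighbors of $u$ and $v$. If $K\cap M=\emptyset$, then $\langle K\rangle$ is the only cell containing the edge $uv$. Otherwise the only such cell is the cell of the component that contains the clique $K\cap M$.

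Finally, a cell containing a vertex $u\notin M$ contains an edge at $u$, and hence a side of $u$. ∎

Start with the family of all cells and repeat the following step as long as possible.

- If two members have at least two common vertices, replace them by their union.
- If there is no such pair, but some three members pairwise have a common vertex, replace these three by their union.

We fix one run of this procedure. Every graph that is a member at some stage is a *cluster*. A cluster that is not a cell was formed from two or three clusters, its *parts*, and the vertices lying in two of its parts are its *links*. At each stage the members partition $E(G)$, and no vertex lies in three of them. So a cluster with three parts has exactly three links, one for each pair of parts.

A vertex of a cluster $B$ is a *terminal* of $B$ if it is incident with an edge of $G$ not in $B$. Otherwise it is *inner*, and $I(B)$ denotes the set of inner vertices. Lemma 5 gives the following facts, which we use throughout.

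- A terminal has exactly one side in $B$, so it is simplicial in $B$.
- If $v$ is inner, then $\langle N_G[v]\rangle$ is a subgraph of $B$.
- Consequently $B$ is claw-free. It is also connected, and all internal vertices of a shortest path in $B$ are inner.
- The set $I(B)$ consists of the inner vertices of the parts and of the links. A link is a terminal of both parts containing it.

If a terminal is an internal vertex of a path in $B$, then its two neighbors on the path are adjacent in $B$, so we can *omit* it from the path. The same applies to cycles of length at least 4.

The next proposition shows that each stage of the procedure is a completion at a set, and that the last stage captures the cliques of $\mathrm{cl}(G)$. The members of the last stage correspond to the regions used in [3].

**Proposition 6.** *Let $\mathcal B$ be the family at some stage, and let $S$ be the set of inner vertices of its members.*

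(i) *Two vertices are adjacent in $G^*_S$ if and only if they lie in a common member of $\mathcal B$. The graph $G^*_S$ is the line graph of a multigraph.*

(ii) *At the last stage, every clique of $\mathrm{cl}(G)$ lies in one member of $\mathcal B$. If $\mathrm{cl}(G)$ is complete, then $G$ itself is a cluster.*

**Proof.** (i) A path with all internal vertices in $S$ stays in one member. Conversely, a shortest path in a member has all internal vertices in $S$. For the multigraph, take one vertex for each member of $\mathcal B$. A vertex of $G$ lying in two members becomes an edge joining them, and a vertex lying in one member becomes a pendant edge at it.

(ii) Let $x$ lie in two members $B,B'$. They have no other common vertex. No vertex of $B-x$ is adjacent in $G^*_S$ to a vertex of $B'-x$, since otherwise three members would pairwise meet. Hence, for every vertex $x$, each connected subset of its neighborhood in $G^*_S$ lies, together with $x$, in one member.

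It follows that completing a spanning subgraph of $G^*_S$ at an eligible vertex gives again a subgraph of $G^*_S$. So $\mathrm{cl}(G)$ is a subgraph of $G^*_S$. It also follows that every clique of $G^*_S$ lies in one member. If a member contains all vertices of $G$, then it is the only member, because any other would share two vertices with it. ∎

**Lemma 7.** *Let $B$ be a cluster, and let $a,b,e,f$ denote distinct terminals of $B$ wherever they appear.*

(i) *If $|V(B)|\ge3$, then $B$ is hamiltonian.*

(ii) *$B$ has a hamiltonian $(a,b)$-path.*

(iii) *$V(B)$ is covered by two disjoint paths of $B$, each joining $\{a,b\}$ to $\{e,f\}$.*

(iv) *$\mathrm{dist}_B(a,b)\le|I(B)|/2+1$.*

**Proof.** We first show that $V(B)$ is a clique of $\mathrm{cl}(F)$ for every claw-free graph $F$ containing $B$. Let $B$ be the cell of $X$. For $x\in X$, the set $N_G(x)$ is connected in $\mathrm{cl}(F)$, so $N_G[x]$ is a clique there. For adjacent $x,x'\in X$ these cliques share $x$ and $x'$, and Lemma 3 shows that $V(B)$ is a clique. Cells of the second kind are already complete. For other clusters, apply Lemma 3 and induction.

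Taking $F=B$, we get (i) from Theorem C. For (ii), let $F$ be $B$ with a new vertex adjacent to $a$ and $b$ only. For (iii), add also a new vertex adjacent to $e$ and $f$ only. Since terminals are simplicial in $B$, the graph $F$ is claw-free in both cases. Its closure is hamiltonian, because $V(B)$ is a clique in it. Hence $F$ is hamiltonian, and deleting the new vertices from a hamiltonian cycle gives the required paths.

For (iv), omit all terminals other than $a,b$. If $I(B)=\emptyset$, the path in (ii) becomes the edge $ab$. Otherwise the cycle in (i) becomes a cycle of length $|I(B)|+2$ through $a$ and $b$. ∎

By (ii) and omission of terminals, there is an $(a,b)$-path in $B$ whose internal vertices are all the inner vertices together with any prescribed set of further terminals.

## 5. Paths through a cluster

Let $a,b$ be distinct terminals of a cluster $B$, and let $I(B)\subseteq W\subseteq V(B)\setminus\{a,b\}$. Define
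$$D(B,W)=\{\,|W\setminus V(P)| : P\text{ is an }(a,b)\text{-path in }B\text{ with all internal vertices in }W\,\}.$$
The terminals $a,b$ will always be clear from the context.

**Proposition 8.** *The set $D(B,W)$ is $|W|$-dense.*

**Proof.** Put $r=|W\setminus I(B)|$. Then $D(B,W)$ contains $[0,r]$ and $r+D(B,I(B))$. By Lemma 4(i), it is therefore enough to treat $W=I(B)$. Write $m=|I(B)|$ and $D=D(B,I(B))$. We use induction along the construction of the clusters.

**Case 1:** *$B$ is a cell.*

If $B$ is complete, then $D=[0,m]$. So let $B$ be the cell of $X$. Add to $B$ a new vertex $s$ adjacent to $a$ and $b$ only. The resulting graph is claw-free, and the vertices of $X$ are locally connected in it.

A shortest $(a,b)$-path of $B$ has at most $m/2$ internal vertices by Lemma 7(iv), and it forms a cycle with $s$. If this cycle avoids $X$, take an edge of the path. It lies in $\langle N_G[x]\rangle$ for some $x\in X$, and we insert $x$ between its ends. Now apply Lemma D as long as some vertex of $X$ on the cycle has a neighbor outside it. Since $\langle X\rangle$ is connected, we end with a cycle containing $V(B)$.

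Deleting $s$ from these cycles gives $(a,b)$-paths whose vertex sets grow by one vertex at a time. After omitting the terminals other than $a,b$, we see that $D\supseteq[0,\lceil m/2\rceil]$. So $D$ is $m$-dense.

In the remaining cases $B$ has parts $B_i$ and $q$ links. Put $m_i=|I(B_i)|$, so that $m=q+\sum m_i$. We write $D_i$ for the set $D(B_i,I(B_i))$ taken for the two terminals through which the path under discussion enters and leaves $B_i$. It is $m_i$-dense by induction. Each of $a,b$ lies in exactly one part.

**Case 2:** *$a$ and $b$ lie in the same part $B_1$.*

Fix two links $e,f$ in $B_1$, and put $m'=m-q-m_1$. Consider the $(e,f)$-paths $Q$ that run through $B_2$ if there are two parts, or through $B_2$, the third link and $B_3$ if there are three. We require all their internal vertices, except the third link, to be inner vertices of these parts. The numbers of inner vertices of these parts missed by such paths form the set $D'=D_2$ or $D'=D_2+D_3$, which is $m'$-dense.

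Apply Lemma 7(iii) to $B_1$ and omit the terminals of $B$ other than $a,b$. The two resulting paths and $Q$ form an $(a,b)$-path containing $I(B_1)$ and all links. Hence $D'\subseteq D$.

An $(a,b)$-path in $B_1$ can contain $I(B_1)$ together with any set of the links lying in $B_1$, and at most one link lies outside $B_1$. Hence $m'+[1,q]\subseteq D$. The paths in $B_1$ that use no link give $m'+q+D_1\subseteq D$. Apply Lemma 4(i) first with $c=m'$ and then with $c=m'+q$.

**Case 3:** *$B$ has two parts, $a\in V(B_1)$ and $b\in V(B_2)$.*

Fix a link $e$, and join an $(a,e)$-path in $B_1$ to an $(e,b)$-path in $B_2$. The two paths can contain all inner vertices of both parts, while the first also contains any set of the other links. Hence $[0,q-1]\subseteq D$. Using no link except $e$, we get $q-1+(D_1+D_2)\subseteq D$. Since $q\ge2$, the set $[0,q-1]$ is $q$-dense, and Lemma 4(i) applies with $c=q-1$.

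**Case 4:** *$B$ has three parts, $a\in V(B_1)$ and $b\in V(B_2)$.*

Let $e_{ij}$ be the link in $B_i$ and $B_j$. Take an $(a,e_{13})$-path in $B_1$ with internal vertices $I(B_1)\cup\{e_{12}\}$, and an $(e_{23},b)$-path in $B_2$ with internal vertices $I(B_2)$. Joining them by paths through $B_3$ shows that $D_3\subseteq D$.

Next, pass from $B_1$ to $B_2$ at $e_{12}$ and avoid $I(B_3)$. Such a path can contain $I(B_1)\cup I(B_2)$ and one or neither of $e_{13},e_{23}$, so $m_3+\{1,2\}\subseteq D$. Using no link except $e_{12}$, we get $m_3+2+(D_1+D_2)\subseteq D$. Since $[0,2]$ is 3-dense, Lemma 4(i) applies first with $c=m_3$ and then with $c=m_3+2$. ∎

Proposition 8 controls the long paths. The next three lemmas concern the short ones. In each of them $a,b$ are distinct terminals of a cluster $B$, and $d=\mathrm{dist}_B(a,b)$.

**Lemma 9.**

(i) *If $\delta(G)\ge5$, then $B$ has $(a,b)$-paths of all lengths in $[d,2d-1]$.*

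(ii) *If $\delta(G)\ge8$, then $|V(B)|\ge3d-1$.*

**Proof.** Let $P=p_0p_1\dots p_d$ be a shortest $(a,b)$-path in $B$, and let $Y$ be the set of vertices outside $P$ that are adjacent to an internal vertex of $P$. Each internal vertex is inner, so it has at least $\delta(G)-2$ neighbors in $Y$. Each vertex of $Y$ has in $B$ at most three neighbors on $P$. Therefore
$$|Y|\ge(\delta(G)-2)(d-1)/3 .$$
For $\delta(G)\ge8$ this gives $|V(B)|\ge d+1+2(d-1)$, which is (ii).

Since $B$ is claw-free, each $y\in Y$ is adjacent in $B$ to two consecutive vertices $p_{i-1},p_i$. Assign to $y$ the largest such $i$. The vertices with the same $i$ form a clique of $B$. For $i=d$ this holds because $b$ is simplicial. For $i<d$ it holds because none of them is adjacent to $p_{i+1}$ and $p_i$ is not the center of a claw. So any subset of $Y$ can be inserted into $P$. If $\delta(G)\ge5$, then $|Y|\ge d-1$, and (i) follows. ∎

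**Lemma 10.** *If $G$ is 6-connected and $V(B)\ne V(G)$, then $|V(B)|\ge3d-1$.*

**Proof.** We may assume $d\ge2$. Let $L_j$ be the set of vertices at distance $j$ from $a$ in $B$. For $j\ge1$, split $L_j$ into the set $I_j$ of inner vertices and the set $T_j$ of terminals, and put $I_0=\{a\}$. Let $p_0\dots p_d$ be a shortest $(a,b)$-path in $B$. Then $p_j\in I_j$ for $1\le j\le d-1$.

For $j\ge2$, a terminal in $L_{j-1}$ has a neighbor in $L_{j-2}$. Being simplicial, it has no neighbor in $L_j$ within $B$. Hence, for $1\le j\le d-1$, all neighbors of $I_j$ in $G-I_j$ lie in
$$S_j=I_{j-1}\cup T_j\cup L_{j+1}.$$
This set separates $I_j$ from $V(G)\setminus V(B)$, so $|S_j|\ge6$.

An inner vertex of $L_j$ can belong only to $S_{j-1}$ and $S_{j+1}$, and a vertex of $T_j$ only to $S_{j-1}$ and $S_j$. So every vertex is in at most two of the sets $S_1,\dots,S_{d-1}$. Each of $a,p_1,p_{d-1},b$ is in at most one of them, and for $d=2$ the vertex $p_1=p_{d-1}$ is in none. Thus $6(d-1)\le2|V(B)|-4$. ∎

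**Lemma 11.** *If $w=|V(B)|\le6$, then $B$ has $(a,b)$-paths of all lengths in $[d,w-1]$.*

**Proof.** We may assume $w\ge3$, so $B$ is hamiltonian. The lengths $w-1$ and $w-2$ occur by Proposition 8. The vertex $a$ has a neighbor outside a shortest $(a,b)$-path. As $a$ is simplicial, this neighbor can be inserted after $a$, which gives the length $d+1$.

Only the length 3 with $w=6$ and $d=1$ remains. Here $a$ and $b$ are adjacent and simplicial, so $N_B[a]=N_B[b]$, and this set is a clique. It has at least four vertices, since otherwise $B$ would have a cutvertex. Hence it contains an $(a,b)$-path of length 3. ∎

## 6. Proofs of the main results

### 6.1 Finding the cycles

Fix $\ell\ge3$. A cluster is *big* if it has at least $\ell$ vertices. It is *critical* if it is big and has no big part; in particular, a big cell is critical. Every big cluster contains a critical one. By Proposition 6(i), these are the places where completion first produces a big member, and hence a $K_\ell$.

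**Proposition 12.** *Let $G$ be a claw-free graph with no isolated vertex and no $C_\ell$, and let $B$ be a critical cluster. Then $B$ has three parts $B_1,B_2,B_3$. Moreover, let $d_i$ be the distance in $B_i$ between the two links lying in $B_i$. If $\delta(G)\ge5$ or $\ell\le7$, then*
$$d_1+d_2+d_3>\ell .$$

**Proof.** Put $g=|V(B)|-\ell\ge0$.

Suppose that $B$ is a cell. It is not complete, so it is the cell of some $X$. A vertex of $X$ has degree at least 2 by Lemma 7(i), and it is locally connected, so it lies in a triangle. By Lemma D, this triangle can be extended one vertex at a time until the cycle contains $V(B)$. One of these cycles has length $\ell$, a contradiction.

Suppose that $B$ has two parts. Fix two links $e,f$, and put
$$W_1=V(B_1)\setminus\{e,f\},\qquad W_2=V(B_2)\setminus V(B_1).$$
Then $|V(B)|=|W_1|+|W_2|+2$. Since $|W_i|+2\le|V(B_i)|<\ell$ for $i=1,2$, we have $g<\min\{|W_1|,|W_2|\}$. Proposition 8 and Lemma 4(ii) give $g\in D(B_1,W_1)+D(B_2,W_2)$. The two corresponding $(e,f)$-paths form a cycle of length $|V(B)|-g=\ell$, a contradiction.

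So $B$ has three parts. Put $m_i=|V(B_i)|-2$, numbered so that $m_1\ge m_2\ge m_3$. Then $|V(B)|=m_1+m_2+m_3+3$. Any three paths, one in each part and each joining the two links of its part, form a cycle. Assume, for a contradiction, that $d_1+d_2+d_3\le\ell$.

If $\ell\le7$, then every part has at most six vertices. By Lemma 11, $B$ has cycles of all lengths from $d_1+d_2+d_3$ to $|V(B)|$, a contradiction. So let $\delta(G)\ge5$.

Let $A_i=D(B_i,W_i)$, where $W_i$ is $V(B_i)$ without its two links. The set $A_i$ is $m_i$-dense, and a path of length $j$ contributes the element $m_i+1-j$. In particular, $\alpha_i:=\max A_i=m_i+1-d_i$. Since $G$ has no $C_\ell$,
$$g\notin A_1+A_2+A_3. \tag{1}$$
Since $B_1$ is not big, we have $\ell\ge m_1+3$. This and the assumption $d_1+d_2+d_3\le\ell$ give
$$g\le m_2+m_3,\qquad g\le\alpha_1+\alpha_2+\alpha_3. \tag{2}$$

*Claim 1.* $g>m_1$.

*Proof.* The set $A_2+A_3$ is $(m_2+m_3)$-dense. If $g\le m_1$, then (2) and Lemma 4(ii) give $g\in A_1+(A_2+A_3)$, contrary to (1). □

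*Claim 2.* $g\ge\alpha_2+\alpha_3$.

*Proof.* Otherwise Claim 1 gives $0\le g-\alpha_3<\alpha_2\le m_2\le m_1$. Then $g-\alpha_3\in A_1+A_2$ by Lemma 4(ii), contrary to (1). □

Put $t=g-\alpha_2-\alpha_3$. By Claim 2 and (2),
$$0\le t\le\alpha_1\qquad\text{and}\qquad t\le(d_2-1)+(d_3-1).$$
Lemma 4(iii) gives an element $x\in A_1$ with $0\le x-t\le t$. By Lemma 9(i), $A_i$ contains $[\alpha_i-(d_i-1),\alpha_i]$. Therefore
$$g-x=\alpha_2+\alpha_3-(x-t)\in A_2+A_3,$$
contrary to (1). ∎

**Proof of Theorem 1.** Both hypotheses imply $\delta(G)\ge5$. Suppose that $3\le\ell\le\omega(\mathrm{cl}(G))$ and that $G$ has no $C_\ell$. By Proposition 6(ii) there is a big cluster, and hence a critical one. By Proposition 12, it has three parts with $d_1+d_2+d_3>\ell$.

Each part has fewer than $\ell$ vertices, so it does not contain all vertices of $G$. Lemma 9(ii) or Lemma 10 now gives $3d_i\le|V(B_i)|+1\le\ell$ for $i=1,2,3$. Hence $d_1+d_2+d_3\le\ell$, a contradiction. ∎

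**Proof of Theorem 2(i).** Let $G$ have complete closure and at least 25 vertices, and suppose that it has no $C_\ell$ for some $\ell\in[3,7]$. By Theorem C, $G$ is 2-connected. By Proposition 6(ii), $G$ is a big cluster. A cluster without terminals is equal to $G$.

Let $B$ be any critical cluster, with the notation of Proposition 12. Let $r_i$ be the number of terminals of $B$ lying in $B_i$. By Lemma 7(iv),
$$2d_i+r_i\le|V(B_i)|\le\ell-1. \tag{3}$$
Hence $\ell<d_1+d_2+d_3\le3\lfloor(\ell-1)/2\rfloor$, which forces $\ell\in\{5,7\}$.

If $\ell=5$, then every part has $d_i=2$, four vertices and $r_i=0$. Then $G=B$ has nine vertices, a contradiction. So $\ell=7$.

*Claim 3.* Every critical cluster $B$ has 15 vertices and exactly two terminals. These terminals are joined in $B$ by paths of lengths 2, 3, 4 and 5.

*Proof.* We have $d_1+d_2+d_3\ge8$. By (3), two of the parts have $d_i=3$, six vertices and $r_i=0$. The remaining part $K$ has $d_i\ge2$ and hence $r_i\le2$.

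Since $|V(B)|\le15$, the terminals of $B$ separate its links from the nonempty set $V(G)\setminus V(B)$. So $B$ has exactly two terminals, both in $K$. By (3), $K$ has six vertices, and exactly two of them are inner in $K$. By Lemma 7(iv), the terminals of $B$ are at distance at most 2 in $K$, and Lemma 11 gives the paths. □

In particular, $G$ is not critical. Passing repeatedly to big parts, we find a big cluster $B^*$ that is not critical but whose big parts are all critical. Let $B$ be a big part of $B^*$. Its two terminals $e,f$ are links of $B^*$.

Consider another part $B'$ of $B^*$, which contains exactly two links of $B^*$. If $B'$ is big, these links are joined in $B'$ by a path of length 2, by Claim 3. If $B'$ is not big, their distance in $B'$ is at most 3 by Lemma 7(iv), with equality only if $B'$ has six vertices and no further terminal.

**Case 1:** *$B^*$ has two parts $B,B'$.*

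If $B'$ has an $(e,f)$-path of length 2 or 3, then Claim 3 gives a $C_7$. Otherwise, by Lemma 11, $B'$ is the single edge $ef$. Then $B^*$ has no terminals, and $|V(G)|=15$, a contradiction.

**Case 2:** *$B^*$ has three parts.*

Shortest paths between the links in the other two parts form an $(e,f)$-path of length between 2 and 6. If this length is at most 5, then Claim 3 gives a $C_7$. Otherwise both of these parts have six vertices and no further terminals. Then $G=B^*$ and $|V(G)|=15+6+6-3=24$, a contradiction. ∎

### 6.2 Constructions

A *chain of length $k$* is a multigraph obtained from a path of length $k$ by giving each edge a multiplicity of at least 2. It is a *double chain* if all multiplicities equal 2. Our examples are line graphs $L(H)$, where $H$ consists of disjoint chains and of simple *connecting edges* between them. These line graphs are claw-free. We use two observations.

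(a) Contract every chain of $H$ to a vertex. If the resulting graph can be reduced to one vertex by successively contracting triangles, then $\mathrm{cl}(L(H))$ is complete. Indeed, the edges at a vertex of $H$ form a clique of $L(H)$, and Lemma 3 merges these cliques first along each chain and then along each triangle.

(b) Suppose that every chain is incident with fewer than $\ell$ edges of $H$, counting its own edges, and that every cycle of $H$ containing a connecting edge is longer than $\ell$. Then $L(H)$ has no $C_\ell$.

To see (b), we use the correspondence of Harary and Nash-Williams [6]. Given a cycle $e_1\dots e_\ell$ of $L(H)$, choose a common end $v_i$ of $e_i$ and $e_{i+1}$, with indices modulo $\ell$. The edges $e_i$ with $v_{i-1}\ne v_i$ form a closed trail, possibly a single vertex. It has at most $\ell$ edges and is incident with all of $e_1,\dots,e_\ell$. By the first assumption it is not contained in one chain, so it contains a cycle through a connecting edge. This contradicts the second assumption.

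**Sharpness of the degree bound in Theorem 1.** Let $r\ge3$. Take three chains, each with the sequence of multiplicities
$$4,\ \underbrace{3,2,3,\ 3,2,3,\ \dots,\ 3,2,3}_{r\text{ blocks}},\ 4 .$$
Join them cyclically by three connecting edges, each from the last vertex of one chain to the first vertex of the next.

Around the resulting cycle, any three consecutive multiplicities have sum at least 8, and equality occurs. So $\delta(L(H))=7$. By (a), the closure is complete. Each chain is incident with $8r+10$ edges, and a cycle through a connecting edge has length $9r+9>8r+11$. By (b), $L(H)$ has no $C_{8r+11}$, although it has $24r+27$ vertices.

**Proof of Theorem 2(ii).** Put $k=\lfloor(\ell-4)/2\rfloor$ and $k'=\lfloor(\ell-3)/2\rfloor$, and let $p\ge1$ be arbitrary. Take double chains $X_1,\dots,X_p,Y_1,\dots,Y_p$ of length $k$, with first vertices $x_i$ and $y_i$, and a double chain $Z$ of length $k'$. Add the following connecting edges:

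- $x_ix_{i+1}$ and $y_iy_{i+1}$ for $1\le i<p$;
- an edge between the last vertices of $X_i$ and $Y_i$ for each $i$;
- an edge from $x_1$ to the first vertex of $Z$, and an edge from $y_1$ to the last vertex of $Z$.

After the chains are contracted, we can contract the triangle $ZX_1Y_1$, then the triangle formed by the new vertex with $X_2,Y_2$, and so on. By (a), the closure of $L(H)$ is complete.

Each chain is incident with at most $\max\{2k+3,\,2k'+2\}\le\ell-1$ edges. Apart from multiplicities, $H$ consists of the paths $x_1\dots x_p$ and $y_1\dots y_p$, an $(x_i,y_i)$-path of length $2k+1$ for each $i$, and one more $(x_1,y_1)$-path of length $k'+2$. Hence every cycle through a connecting edge has length at least
$$\min\{2k+k'+3,\ 4k+4\}.$$
For $\ell=8$ this minimum is 9. For $\ell\ge9$ it exceeds $\ell$, because $2k\ge\ell-5$ and $k'\ge3$. By (b), $L(H)$ has no $C_\ell$. ∎

## 7. Concluding remarks

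**1.** The number 25 in Theorem 2(i) cannot be lowered. Take a double edge $uv$, and join $u$ to $v$ by two further routes. Each route consists of two double chains of length 2, placed in series by means of three connecting edges. This multigraph has 24 edges, and each of its chains is incident with six edges. Every cycle through a connecting edge has length at least 8. By (a) and (b), its line graph has complete closure and no $C_7$.

**2.** The examples in Section 6.2 have connectivity 2. For $\kappa\in\{3,4,5\}$, we have not determined the least minimum degree that forces a $\kappa$-connected claw-free graph with complete closure to be pancyclic. By Theorem 1 it is at most 8.

## References

[1] J.A. Bondy, U.S.R. Murty, *Graph Theory*, Springer, 2008.

[2] S. Brandt, O. Favaron, Z. Ryjáček, Closure and stable hamiltonian properties in claw-free graphs, *J. Graph Theory* 34 (2000), 30–41.

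[3] R. Čada, B. Li, B. Ning, S. Zhang, Induced subgraphs with large degrees at end-vertices for hamiltonicity of claw-free graphs, arXiv:1409.4585.

[4] L. Clark, Hamiltonian properties of connected locally connected graphs, *Congr. Numer.* 32 (1981), 199–204.

[5] R.J. Gould, F. Pfender, Pancyclicity in claw-free graphs, *Discrete Math.* 256 (2002), 151–160.

[6] F. Harary, C.St.J.A. Nash-Williams, On eulerian and hamiltonian graphs and line graphs, *Canad. Math. Bull.* 8 (1965), 701–709.

[7] G.R.T. Hendry, Extending cycles in graphs, *Discrete Math.* 85 (1990), 59–72.

[8] A. Kabela, Z. Ryjáček, M. Skyvová, P. Vrána, A closure for Hamilton-connectedness in $\{K_{1,3},\Gamma_3\}$-free graphs, arXiv:2406.03036.

[9] D.J. Oberly, D.P. Sumner, Every connected, locally connected nontrivial graph with no induced claw is hamiltonian, *J. Graph Theory* 3 (1979), 351–356.

[10] Z. Ryjáček, On a closure concept in claw-free graphs, *J. Combin. Theory Ser. B* 70 (1997), 217–224.

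[11] Z. Ryjáček, A. Saito, R.H. Schelp, Claw-free graphs with complete closure, *Discrete Math.* 236 (2001), 325–338.

[12] Z. Ryjáček, Z. Skupień, P. Vrána, On cycle lengths in claw-free graphs with complete closure, *Discrete Math.* 310 (2010), 570–574.
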